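# Local Equilibrium and Energy Profiles for the Random-Halves Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the random-halves model of Eckmann and Young, tracers injected by two heat baths carry energy along a chain of tanks, each at a speed set by its own energy. The macroscopic profiles of this model were derived under two assumptions: that a steady state exists, and that it is locally in equilibrium. We prove the first for all parameters. We prove the second, with the tracers viewed as a point process on the positive energies, for arbitrary injection rates whenever the ratio of the bath temperatures is below $e^{2\pi}\approx535$. Laws of large numbers for the energy profiles and the Fourier Law follow. The proof turns entropy inequalities for parts of the chain into a bound on the length of a curve on a sphere.

## 1 Introduction

A law of heat conduction presupposes that a driven system has a temperature at each point. Proving this from microscopic rules is difficult even for stochastic rules, especially if they retain the mechanical fact that cold particles move slowly.

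Eckmann and Young [1] proposed a class of chains with this feature. Their principal stochastic example is the random-halves model, for which they obtained explicit profiles of energy and tracer density. Their theorem [1, Sect. 3.3] is conditional. Assumption 1 is that the finite chain has an invariant probability measure. Assumption 2 is that every limit of its single-cell marginals is an equilibrium measure.

Local equilibrium has since been proved by duality for simplified models, in which the motion of a tracer does not depend on its energy [6, 12]. To our knowledge it has remained open for the original model. There the order of the interactions depends on the energies, the rates are neither bounded above nor bounded away from zero, and two conserved quantities are coupled.

We treat the model with its original rules, together with the second stochastic example of [1]. For all parameters, we show that there is a unique steady state, and that its local limits are mixtures of equilibrium states and possibly of states without tracers. Our main result, Theorem 4.3, is that if

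$$e^{-2\pi}<T_{\rm R}/T_{\rm L}<e^{2\pi},$$

then the mixture reduces to the single equilibrium state predicted in [1]. Moreover, cells become independent, whether they are neighbors or macroscopically far apart. There is no condition on the injection rates or on the frequency of energy exchanges. For comparison, the simulations in [1] use a temperature ratio of 10.

Besides the bound on the temperatures, the results have three limitations. Our local limits do not count tracers whose energy tends to $0$ as the chain grows. The stored-energy profile is obtained in law and in probability, but not as a limit of expectations. The Hamiltonian models of [1] are not treated.

*In short, over a wide and explicit range of temperatures, the local equilibrium postulated for the random-halves chain follows from its microscopic rules.*

## 2 Main Ideas

### 2.1 Setup

The cells are labeled $1,\dots,N$, and the baths sit at $0$ and $N+1$. Cell $i$ contains a **tank** with energy $y_i\ge0$ and a finite unordered collection $\zeta_i$ of **tracer** energies in $(0,\infty)$. We write $\eta_i=(\zeta_i,y_i)$ and $\eta=(\eta_1,\dots,\eta_N)$. Adding or removing a tracer of energy $x$ at site $i$ gives $\eta\pm(i,x)$.

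Fix $\delta,a>0$ and positive bath parameters $T_{\rm L},T_{\rm R},\rho_{\rm L},\rho_{\rm R}$. Let

$$\gamma_{T,\rho}(x)=\frac{\rho}{T}e^{-x/T},\qquad \gamma_{\rm L}=\gamma_{T_{\rm L},\rho_{\rm L}},\qquad \gamma_{\rm R}=\gamma_{T_{\rm R},\rho_{\rm R}} .$$

The **dynamics**, with generator $\mathcal L$, is as follows.

(i) A tracer of energy $x$ jumps to each neighboring site at rate $\sqrt x/2$. It disappears on reaching a bath.

(ii) At rate $\sqrt x/\delta$ it exchanges energy with the tank at its site. The pair $(x,y)$ becomes $(p(x+y),(1-p)(x+y))$, where $p$ is drawn independently with density $a(1-p)^{a-1}$ on $(0,1)$.

(iii) Tracers enter cells $1$ and $N$ as Poisson processes with intensities $\gamma_{\rm L}(x)\,dx\,dt$ and $\gamma_{\rm R}(x)\,dx\,dt$.

The random-halves model is the case $a=1$, and the example of [1, Sect. 3.6] is $a=\frac12$. There is no explosion, because the number of tracers and the total energy increase only through injections.

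Under the **equilibrium measure** $\mu^{T,\rho}$ of a cell, $\zeta$ is a Poisson process of intensity $2x^{-1/2}\gamma_{T,\rho}(x)\,dx$, and $y$ is an independent gamma variable of shape $a$ and scale $T$.

Let $k_i$ be the number of tracers in cell $i$, and set

$$J_i=\sum_{x\in\zeta_i}\sqrt x,\qquad Q_i=\sum_{x\in\zeta_i}x^{3/2},\qquad E_i=y_i+\sum_{x\in\zeta_i}x .$$

Thus $J_i$ and $Q_i$ are the rates at which tracers and energy leave the cell. For $\xi\in[0,1]$, the **predicted parameters** are

$$\rho(\xi)=(1-\xi)\rho_{\rm L}+\xi\rho_{\rm R},\qquad q(\xi)=(1-\xi)\rho_{\rm L}T_{\rm L}+\xi\rho_{\rm R}T_{\rm R},\qquad T(\xi)=\frac{q(\xi)}{\rho(\xi)} .$$

We put $\xi_i=i/(N+1)$.

To take **local limits**, we regard $\eta_i$ as a point of the space $\mathcal S$ of pairs $(\zeta,y)$, where $y\in[0,\infty]$ and $\zeta$ is a locally finite counting measure on $(0,\infty)$. The counting measures carry the vague topology. Since the means of the $Q_i$ will be bounded, convergence to $\mu^{T,\rho}$ in $\mathcal S$ has a concrete meaning: for every $\varepsilon>0$, the tank energy and the collection of all tracer energies above $\varepsilon$ converge jointly in law.

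**Remark 2.1.** If one injection rate vanishes, the temperature of that bath is irrelevant and one may take $T_{\rm L}=T_{\rm R}=T$. The product of the measures $\mu^{T,\rho(\xi_i)}$ is then invariant, since it is preserved by (ii) and, separately, by (i) and (iii). We leave this explicit case aside.

### 2.2 Plan: from entropy production to local temperatures

Once the steady state is constructed, the argument has three parts.

(a) The entropy production of the chain is $O(1/N)$. This forces local limits to be in equilibrium, but with parameters $(\hat T(\xi),\hat\rho(\xi))$ that may be *random*.

(b) We balance the entropy of the first $n$ cells and sum over $n$. The terms at the cut telescope. Doing the same from the right, we bound the macroscopic entropy production against any nonnegative affine weight.

(c) With the weight $q(\xi)$, this bound says that

$$\xi\mapsto\sqrt{\hat\rho(\xi)/\rho(\xi)}\;\exp\big(\tfrac{\rm i}{2}\log\hat T(\xi)\big)$$

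is a curve of length at most $\frac12|\log(T_{\rm R}/T_{\rm L})|$ on the unit sphere of a space of random variables. If this number is less than $\pi$, it equals the distance between the endpoints. The curve is then the shortest arc between two constants, and so it is not random.

## 3 Chains of Fixed Length

### 3.1 The steady state

In this subsection, constants may depend on $N$ and on the parameters of the model. Let $m$ be the product over the cells of the measure that, on states with $k$ tracers, is

$$\frac1{k!}\prod_{l=1}^k\frac{2\,dx_l}{\sqrt{x_l}}\;y^{a-1}dy .$$

For $F\ge0$ it satisfies

$$\int\sum_{x\in\zeta_i}\frac{\sqrt x}{2}F(\eta-(i,x),x)\,dm=\iint F(\eta,x)\,dx\,dm .\tag{3.1}$$

**Proposition 3.1.** *The chain has a unique invariant probability measure $\mu_N$. It is equivalent to $m$, and the number of tracers and the total energy have finite means. With $\mathbb E$ denoting expectation under $\mu_N$,*

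$$\mathbb EJ_i=2\rho(\xi_i),\qquad \mathbb EQ_i=2q(\xi_i),\qquad \mathbb E[y_iJ_i]=2a\,q(\xi_i).\tag{3.2}$$

The danger is that slow tracers and cold tanks might sustain one another. The next lemma uses the fact that fresh tracers can always reach a given tank. Let $\chi_j$ be the indicator that cell $j$ contains a tracer with energy in $[1,2]$, and let $\chi_0=1$. For a function $\omega$ of $y_i$, define its rate of decrease by

$$\mathcal D\omega=\frac1\delta\sum_{x\in\zeta_i}\sqrt x\;{\rm E}_p\big[\omega(y_i)-\omega((1-p)(x+y_i))\big]_+ ,$$

where ${\rm E}_p$ is the average over $p$.

**Lemma 3.2.** *Suppose that $\omega=\omega(y_i)\ge0$, $R=R(\eta)\ge0$ and $c_0>0$ satisfy*

$$\mathcal L\omega\le-\mathcal D\omega+R,\qquad c_0\chi_i\omega\le\mathcal D\omega+R .$$

*Then there is a function $U$ with $0\le U\le C\omega$ and $\mathcal LU\le-\omega+CR$. The constant $C$ depends on $\omega$ and $R$ only through $c_0$.*

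**Proof:** If $\chi_{j-1}=1$ and $\chi_j=0$, then $\chi_j$ rises at a rate bounded below. It can drop only when cell $j$ has exactly one tracer with energy in $[1,2]$ and a clock of that tracer rings. Hence $\mathcal L\chi_j\ge c\chi_{j-1}-C\chi_j$.

In any transition, $\Delta(\chi_j\omega)\ge\omega\Delta\chi_j-(\Delta\omega)_-$. Therefore

$$c\chi_{j-1}\omega\le\mathcal L(\chi_j\omega)+C\chi_j\omega+\mathcal D\omega .$$

Use this for $j=1,\dots,i$ in turn, and then use the second hypothesis. We obtain constants $b_j\ge0$ and $C'$ such that

$$\omega\le\mathcal L\Big(\omega\sum_{j=1}^ib_j\chi_j\Big)+C'(\mathcal D\omega+R).$$

By the first hypothesis, $U=(C''-\sum b_j\chi_j)\omega$ with $C''=\max(C',\sum b_j)$ has the required properties. $\square$

**Proof of Proposition 3.1:** Let $K,Y,J,Q$ be the sums over the chain of $k_i,y_i,J_i,Q_i$.

*I. Hot and cold tanks.* Write $y'$ for the tank energy after an exchange. First take $\omega=y_i$. We have $y'-y\le x$ and ${\rm E}_p(y-y')=(y-ax)/(a+1)$. So Lemma 3.2 applies with $R=C(1+Q)$. Summing over $i$ gives $U_{\rm h}\ge0$ with

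$$\mathcal LU_{\rm h}\le-Y+C(1+Q).$$

Next take $\omega(y)=\min\{1,\Lambda^{-1}\log_+(1/y)\}$, with $\Lambda$ to be chosen. We always have $\omega(y')\le\omega(y)+\Lambda^{-1}|\log(1-p)|$. If $x\ge1$, we even have $\omega(y')\le\Lambda^{-1}|\log(1-p)|$. Since ${\rm E}_p|\log(1-p)|=1/a$ and $\chi_i\le J$, the lemma applies with $c_0=1/\delta$ and $R=J/(a\delta\Lambda)$. Summing over $i$ gives $U_{\rm c}$ with

$$0\le U_{\rm c}\le C,\qquad \mathcal LU_{\rm c}\le-\sum_i\omega(y_i)+CJ/\Lambda ,$$

where $C$ does not depend on $\Lambda$.

*II. A Lyapunov function.* Put $A=\sum_ii(N+1-i)k_i$ and $B=\sum_ii(N+1-i)E_i$. Then $K\le A\le CK$, and for some constants $c_A,c_B$,

$$\mathcal LA=c_A-J,\qquad \mathcal LB=c_B-Q .$$

The increments of $A$ are bounded, and the total transition rate is at most $C(1+J)$. Thus

$$\mathcal LA^2\le2A(c_A-J)+C(1+J),\qquad \mathcal L(AU_{\rm c})\le A\,\mathcal LU_{\rm c}+C(1+J).$$

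Let $W$ be the sum of $x^{-1/2}$ over all tracers, and let $b={\rm E}_p\,p^{-1/2}<\infty$. With the second choice of $\omega$, we have $\sqrt{x/(x+y)}\le\omega(y)+e^{\Lambda/2}\sqrt x$. It follows that

$$\delta\mathcal LW\le C+\sum_i\sum_{x\in\zeta_i}\Big(b\sqrt{\frac{x}{x+y_i}}-1\Big)\le C-K+bA\sum_i\omega(y_i)+be^{\Lambda/2}J .$$

Hence $V_0=\delta W+bAU_{\rm c}+\varepsilon A^2$ satisfies, for $0<\varepsilon\le1$,

$$\mathcal LV_0\le-K+2\varepsilon c_AA+(C/\Lambda-2\varepsilon)AJ+C_\Lambda(1+J).$$

Choose $\varepsilon$ so that $2\varepsilon c_AA\le K/2$, and then $\Lambda$ so that $C/\Lambda\le2\varepsilon$. For large $C_1$, the nonnegative function $V=2V_0+U_{\rm h}+C_1(A+B)$ obeys

$$\mathcal LV\le C-(K+Y+J+Q).$$

*III. Existence.* Start the chain without tracers. By Dynkin's formula with localization, the time averages of the mean of $K+Y+J+Q$ stay bounded.

For the moment, allow tracers of energy zero. On the enlarged state space the sublevel sets of $K+Y+Q$ are compact. The process is Feller there: its rate kernel is weakly continuous, and on bounded time intervals it stays in a compact set with high probability, locally uniformly in the initial state. The Krylov–Bogolyubov theorem gives an invariant probability under which $K+Y+J+Q$ is integrable.

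Tracers of energy zero neither move nor interact, and almost surely none is created. Deleting them gives an invariant probability $\mu_N$ on the original space.

*IV. Uniqueness and equivalence.* From any state, the following can happen within unit time. All tracers present leave without exchanging energy. Then, for each $i$ in turn, a fresh tracer walks to $i$, exchanges energy once, and leaves. Finally, any prescribed numbers of fresh tracers walk to prescribed cells.

The new tank and tracer energies have a positive joint density. So the time-one transition probability has a component equivalent to $m$. No two invariant probabilities can therefore be mutually singular, which implies uniqueness. Also $m\ll\mu_N$.

Every transition preserves absolute continuity with respect to $m$. Hence the absolutely continuous part of $\mu_N$, which is nonzero, is itself invariant. By uniqueness it equals $\mu_N$.

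*V. Mean fluxes.* The *stationary flow* is the measure on transitions $\eta\to\eta'$ given by $\mu_N(d\eta)$ times the rate. It is finite and its two marginals agree. This gives the following **balance principle** for a measurable function $F$:

$$\text{if }(\Delta F)_+\text{ is integrable under the flow, then so is }\Delta F,\text{ and its integral is }0.\tag{3.3}$$

Indeed, if $F$ is clipped to $[-M,M]$, the positive and negative parts of its increment have equal integrals. These parts increase to $(\Delta F)_\pm$ as $M\to\infty$.

Taking $F=k_i$ and $F=E_i$ shows that $\mathbb EJ_i$ and $\mathbb EQ_i$ are discrete harmonic functions, with boundary values given by $2\rho$ and $2q$. Taking $F=y_i$ gives $\mathbb E[y_iJ_i]=a\,\mathbb EQ_i$. This proves (3.2). $\square$

### 3.2 Entropy production in a part of the chain

From now on, constants do not depend on $N$. For $1\le i\le N$, define the **flux measure** $\Gamma_i$ on pairs $(\eta,x)$ by

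$$\int F\,d\Gamma_i=\mathbb E\sum_{x\in\zeta_i}\frac{\sqrt x}2F(\eta-(i,x),x).\tag{3.4}$$

It is the flow of jumps from $i$ to a given neighbor, recording the energy of the jumping tracer and the state of everything else. For the baths, set $\Gamma_0=\mu_N\otimes\gamma_{\rm L}dx$ and $\Gamma_{N+1}=\mu_N\otimes\gamma_{\rm R}dx$. Let $\mathcal X_i\Gamma_i$ be the measure obtained from $\Gamma_i$ by one exchange between $x$ and $y_i$.

Let $f=d\mu_N/dm$. By (3.1), the density of $\Gamma_i$ with respect to $\mu_N\otimes dx$ is

$$g_i(\eta,x)=f(\eta+(i,x))/f(\eta),\qquad g_0=\gamma_{\rm L},\qquad g_{N+1}=\gamma_{\rm R}.$$

Write $\langle\cdot\rangle=\mathbb E\int\cdot\,dx$. Then (3.2) gives

$$\langle g_i\rangle=\rho(\xi_i),\qquad\langle xg_i\rangle=q(\xi_i),\qquad 0\le i\le N+1.\tag{3.5}$$

For two finite measures with densities $g,g'$ relative to a common measure, let

$$d^2=\int(\sqrt g-\sqrt{g'})^2,\qquad I=\int(g-g')\log(g/g') .$$

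We have $I\ge4d^2$. The Hellinger distance $d$ is a metric. It does not increase on passing to marginals, and it is lower semicontinuous under weak convergence.

Let $\mathcal F_n$ be the $\sigma$-field of cells $1,\dots,n$, and let $g_i^n=\mathbb E[g_i\mid\mathcal F_n]$. We write $d_n$ and $I_n$ when $d$ and $I$ are applied to the marginals on $(\eta_1,\dots,\eta_n,x)$. Finally, with $\Phi(t)=t\log t-t+1\ge0$, put

$$h_n=\langle\gamma_{\rm L}\Phi(g_n^n/\gamma_{\rm L})\rangle,\qquad H_{\rm L}=\int\gamma_{\rm L}\Phi(\gamma_{\rm R}/\gamma_{\rm L})\,dx,\qquad H_{\rm R}=\int\gamma_{\rm R}\Phi(\gamma_{\rm L}/\gamma_{\rm R})\,dx,$$

and $h_{N+1}=H_{\rm L}$.

**Proposition 3.3.** *We have $0\le h_1\le\dots\le h_N\le H_{\rm L}$, and*

$$4\sum_{n=1}^N\sum_{i=0}^{n-1}d_n(\Gamma_i,\Gamma_{i+1})^2\le H_{\rm L},\tag{3.6}$$

$$4\sum_{i=0}^Nd(\Gamma_i,\Gamma_{i+1})^2+\frac4\delta\sum_{i=1}^Nd(\Gamma_i,\mathcal X_i\Gamma_i)^2\le\frac{H_{\rm L}+H_{\rm R}}{N+1}.\tag{3.7}$$

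*The mirror image of (3.6) holds with $H_{\rm R}$ in place of $H_{\rm L}$.*

**Proof:** Consider the marginal of $\mu_N$ on the first $n$ cells. Let $f_n$ be its density with respect to the corresponding factor of $m$, and let $F_n$ be the logarithm of its density with respect to $(\mu^{T_{\rm L},\rho_{\rm L}})^{\otimes n}$.

For $1\le i\le n$, (3.1) gives $g_i^n=f_n(\eta+(i,x))/f_n(\eta)$. Adding a tracer multiplies the equilibrium density by $\gamma_{\rm L}(x)$, so

$$F_n(\eta+(i,x))-F_n(\eta)=\log(g_i^n/\gamma_{\rm L}).$$

We apply (3.3) to $F_n$. Three kinds of transitions contribute.

*Jumps between $i$ and $i+1$, for $0\le i<n$.* The flows are $\Gamma_i$ and $\Gamma_{i+1}$, and the increments are $\pm\log(g_{i+1}^n/g_i^n)$. Together they contribute $-I_n(\Gamma_i,\Gamma_{i+1})$.

*Exchanges at a site $i\le n$.* In the coordinates $S=x+y_i$ and $p=x/S$,

$$dx\,y_i^{a-1}dy_i=S^a\,dS\,(1-p)^{a-1}dp .$$

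An exchange replaces $p$ by a fresh $p'$ with density $a(1-p')^{a-1}$, and leaves the equilibrium density unchanged. So, relative to a measure symmetric in $p$ and $p'$, the flow has density $2v/\delta$, where $v=f_n(\eta+(i,x))$. The increment is $\log(v^*/v)$, where $v^*$ is $v$ with $p$ and $p'$ interchanged. The contribution is $-\delta^{-1}I(v,v^*)\le0$. When $n=N$, the measures with densities $v$ and $v^*$ have marginals $\Gamma_i$ and $\mathcal X_i\Gamma_i$, so that $I(v,v^*)\ge4d(\Gamma_i,\mathcal X_i\Gamma_i)^2$.

*Jumps between $n$ and $n+1$.* These contribute

$$\beta_n=\big\langle(g_{n+1}^n-g_n^n)\log(g_n^n/\gamma_{\rm L})\big\rangle .$$

We check the hypothesis of (3.3) by downward induction on $n$, assuming $h_{n+1}<\infty$. The inequality $s\log_+(t/s)\le t$ controls $(\Delta F_n)_+$ for every transition except entries from $n+1$. For those,

$$g_{n+1}^n\log_+(g_n^n/\gamma_{\rm L})\le g_n^n+g_{n+1}^n\log_+(g_{n+1}^n/\gamma_{\rm L}).$$

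The right side is integrable, because Jensen's inequality gives

$$\langle\gamma_{\rm L}\Phi(g_{n+1}^n/\gamma_{\rm L})\rangle\le h_{n+1}.\tag{3.8}$$

Thus (3.3) applies. In particular, the increments at exits from $n$ to $n+1$ are integrable. This says that $h_n<\infty$, and the induction continues.

Since $\Phi$ is convex and $\Phi'=\log$, (3.8) gives $\beta_n\le h_{n+1}-h_n$. The balance principle now yields

$$0\le\sum_{i=0}^{n-1}I_n(\Gamma_i,\Gamma_{i+1})\le h_{n+1}-h_n .$$

This proves the monotonicity of $h_n$, and summing over $n$ proves (3.6).

For (3.7), take $n=N$, keep the exchange terms, and add $I(\Gamma_N,\Gamma_{N+1})$ to both sides of the balance. The left side of (3.7) is then at most

$$\beta_N+I(\Gamma_N,\Gamma_{N+1})=\big\langle(g_{N+1}-g_N)\log(\gamma_{\rm R}/\gamma_{\rm L})\big\rangle .$$

The logarithm is affine in $x$. By (3.5), this expression equals $(H_{\rm L}+H_{\rm R})/(N+1)$. $\square$

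**Lemma 3.4.** *The variables $J_i$ are uniformly integrable over all $N$ and $i$, and $\sup_{N,i}\Gamma_i(x\notin[\varepsilon,1/\varepsilon])\to0$ as $\varepsilon\to0$.*

**Proof:** For an event $G$ depending only on $(\eta_1,\dots,\eta_i,x)$ and for $M>1$, the bound $h_i\le H_{\rm L}$ gives

$$\Gamma_i(G)\le M\,\Gamma_0(G)+H_{\rm L}\sup_{t\ge M}\frac t{\Phi(t)} .$$

So $\Gamma_i(G)$ is uniformly small when $\Gamma_0(G)$ is small. This applies to $\{x\notin[\varepsilon,1/\varepsilon]\}$. By (3.2), it also applies to $\{J_i+\sqrt x>b\}$ for large $b$. Finally, $\mathbb E[J_i;J_i>b]=2\Gamma_i(J_i+\sqrt x>b)$. $\square$

## 4 The Infinite-Volume Limit

### 4.1 Local limits for arbitrary baths

Fix a countable dense set $D\subset(0,1)$. For $\xi\in D$ and $j\in\mathbb Z$, give cell $[N\xi]+j$ the label $(\xi,j)$. The laws of the cells are tight in $\mathcal S$, since $\zeta_i([\varepsilon,\infty))\le J_i/\sqrt\varepsilon$.

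We pass to a subsequence along which all finite families of labeled cells converge in law. Let $\mathbf P$ be the limit on $\mathcal S^{D\times\mathbb Z}$, and let $\mathbf E$ be its expectation. Define $\Gamma_{\xi,j}$ from $\mathbf P$ by formula (3.4).

On every finite set of cells,

$$\Gamma_{[N\xi]+j}\to\Gamma_{\xi,j}\quad\text{weakly.}\tag{4.1}$$

To see this, let $F$ be bounded and continuous, and suppose that it vanishes for $x\notin[\varepsilon,1/\varepsilon]$. The sum in (3.4) is then a continuous function of the cells and is bounded by $\|F\|_\infty J_i$. Lemma 3.4 gives convergence of its mean, and also allows us to remove the cutoff in $x$.

We use two classical characterizations.

- *Mecke* [5, Theorem 4.1]. Let $\lambda$ be $\sigma$-finite. If a point process $\zeta$ satisfies ${\rm E}\sum_{x\in\zeta}F(\zeta-\delta_x,x)={\rm E}\int F(\zeta,x)\lambda(dx)$ for all $F\ge0$, then it is Poisson with intensity $\lambda$.
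- *Lukacs* [10]. If $x,y$ are independent, positive and nondegenerate, and $x/(x+y)$ is independent of $x+y$, then $x$ and $y$ are gamma variables with a common scale.

**Proposition 4.1.** *For each $\xi\in D$ there are random variables $\hat\rho(\xi)\ge0$ and $\hat T(\xi)\in(0,\infty)$, measurable with respect to $\mathcal T_\xi=\bigcap_\ell\sigma(\eta_{\xi,j}:j\ge\ell)$, such that for every $j$:*

*(a) $\Gamma_{\xi,j}=\mathbf P(d\eta)\,\gamma_{\hat T(\xi),\hat\rho(\xi)}(x)\,dx$, and $\mathbf E\hat\rho(\xi)=\rho(\xi)$;*

*(b) on $\{\hat\rho(\xi)>0\}$, the law of cell $(\xi,j)$ given all other cells is $\mu^{\hat T(\xi),\hat\rho(\xi)}$. On $\{\hat\rho(\xi)=0\}$, the cell has no tracers.*

**Proof:** By (3.7) and (4.1), the measure $\Gamma_{\xi,j}$ does not depend on $j$. Call it $\Gamma$. By (3.2) it has mass $\rho(\xi)$, and $\int y_{\xi,j}\,d\Gamma\le aq(\xi)$. In particular $y_{\xi,j}<\infty$ holds $\Gamma$-almost everywhere. The exchange kernel is weakly continuous at such points, so (3.7) also shows that $\Gamma$ is invariant under an exchange between $x$ and any $y_{\xi,j}$.

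For a bounded Borel function $\varphi$, let $M_j=\sum_{x\in\zeta_{\xi,j}}\frac12\sqrt x\,\varphi(x)$. These variables are uniformly integrable under $\mathbf P$, by Lemma 3.4 and the lower semicontinuity of $J_i$ on $\mathcal S$. They therefore have a weak limit point $M_\varphi$ in $L^1(\mathbf P)$ as $j\to\infty$, and $M_\varphi$ is $\mathcal T_\xi$-measurable.

If $F$ is bounded and depends on finitely many cells, then $\int F(\eta)\varphi(x)\,d\Gamma=\mathbf E[FM_j]$ for all large $j$. Hence

$$\int F(\eta)\varphi(x)\,d\Gamma=\mathbf E[FM_\varphi].$$

This identity extends to all bounded $F$. Disintegration gives $\Gamma=\mathbf P(d\eta)G(dx)$ for a $\mathcal T_\xi$-measurable finite random measure $G$ on $(0,\infty)$.

Condition on $y_{\xi,j}$ and on all other cells. The equality $\Gamma_{\xi,j}=\mathbf P(d\eta)G(dx)$ is Mecke's identity for the conditional law of $\zeta_{\xi,j}$. That law is therefore Poisson with intensity $2x^{-1/2}G(dx)$.

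Now let $\nu$ be the law of $y_{\xi,j}$ given the other cells. By the exchange invariance of $\Gamma$, the measure $G\otimes\nu$ is almost surely invariant under an exchange. If $G\ne0$, normalize it to a probability. Then $x$ and $y$ are finite and independent, while $x/(x+y)$ has density $a(1-p)^{a-1}$ and is independent of $x+y$. In particular $y>0$. Neither $x$ nor $y$ is constant, since the ratio would then be a function of the sum.

By Lukacs' theorem, $x$ and $y$ are gamma variables with a common scale $\hat T$. The law of the ratio forces their shapes to be $1$ and $a$. Thus $G=\gamma_{\hat T,\hat\rho}\,dx$, where $\hat\rho$ is the mass of $G$. If $G=0$, put $\hat\rho=0$ and $\hat T=1$. $\square$

We next express (3.6) in terms of these random parameters. Define elements of $L^2(\mathbf P\otimes dx)$ by

$$u(\xi)=\sqrt{\gamma_{\hat T(\xi),\hat\rho(\xi)}}\quad(\xi\in D),\qquad u(0)=\sqrt{\gamma_{\rm L}},\qquad u(1)=\sqrt{\gamma_{\rm R}} .$$

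**Lemma 4.2.** *The function $u$ extends to an $H^1$ curve on $[0,1]$, with $\|u(\xi)\|^2=\rho(\xi)$ and*

$$4\int_0^1(1-\xi)\|u'\|^2d\xi\le H_{\rm L},\qquad 4\int_0^1\xi\,\|u'\|^2d\xi\le H_{\rm R}.\tag{4.2}$$

**Proof:** Take a partition $0=t_0<\dots<t_M=1$ of mesh at most $\frac12$, with interior points in $D$. Put $i_k=[Nt_k]$ for $k<M$, and $i_M=N+1$.

Fix $\ell$. Let $\Delta_k$ be the Hellinger distance between $\Gamma_{i_k}$ and $\Gamma_{i_{k+1}}$ when we retain only $x$ and the cells $(t,j)$ with $t\in\{t_k,t_{k+1}\}\cap D$ and $|j|\le\ell$. If $i_{k+1}+\ell\le n\le N$, these cells are among the first $n$. The triangle and Cauchy–Schwarz inequalities then give

$$\sum_{i=i_k}^{i_{k+1}-1}d_n(\Gamma_i,\Gamma_{i+1})^2\ge\frac{\Delta_k^2}{i_{k+1}-i_k}.$$

There are $N(1-t_{k+1})+O(\ell+1)$ such values of $n$.

Insert this in (3.6) and let $N\to\infty$, using (4.1) and lower semicontinuity. Then let $\ell\to\infty$. By Proposition 4.1 and martingale convergence, the densities of the two retained marginals tend in $L^1$ to $u(t_k)^2$ and $u(t_{k+1})^2$. We obtain

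$$4\sum_k(1-t_{k+1})\frac{\|u(t_{k+1})-u(t_k)\|^2}{t_{k+1}-t_k}\le H_{\rm L}.$$

The mirror inequality has weight $t_k$ and bound $H_{\rm R}$.

The two weights add up to at least $\frac12$. Hence $u$ is Hölder continuous on $D\cup\{0,1\}$, and its polygonal interpolants are bounded in $H^1$. As the mesh tends to zero, they converge weakly to the continuous extension of $u$, and (4.2) follows. The formula for $\|u\|^2$ follows from Proposition 4.1(a) and continuity. $\square$

### 4.2 Derivation of local equilibrium

**Theorem 4.3.** *Let $a,\delta,\rho_{\rm L},\rho_{\rm R}>0$ be arbitrary, and suppose that*

$$|\log(T_{\rm R}/T_{\rm L})|<2\pi .$$

*Let $t_1,\dots,t_r$ be distinct points of $(0,1)$, and let $\ell\ge0$. As $N\to\infty$, the joint law under $\mu_N$ of the cells $[Nt_k]+j$, for $1\le k\le r$ and $|j|\le\ell$, converges weakly on the corresponding power of $\mathcal S$ to*

$$\bigotimes_{k=1}^r\big(\mu^{T(t_k),\rho(t_k)}\big)^{\otimes(2\ell+1)} .$$

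**Proof:** Choose $D$ to contain the points $t_k$, and let $\mathbf P$ be any subsequential limit. By Proposition 4.1(b), it suffices to show that $\hat\rho=\rho$ and $\hat T=T$ almost surely. We do this in three steps.

*I. Unrolling the family of equilibria.* Consider the cone

$$\mathcal C=\{\sqrt{\gamma_{T,\rho}}:\ T>0,\ \rho\ge0\}\subset L^2(dx).$$

The unit vectors $\sqrt{\gamma_{T,1}}$ tend weakly to zero as $T\to0$ or $T\to\infty$. It follows that $\mathcal C$ is closed, and that $(T,\rho)$ is a continuous function on $\mathcal C\setminus\{0\}$. Define $\Theta:\mathcal C\to\mathbb C$ by

$$\Theta(\sqrt{\gamma_{T,\rho}})=\sqrt\rho\,\exp\big(\tfrac{\rm i}2\log T\big).$$

For $v_k=\sqrt{\gamma_{T_k,\rho_k}}$ and $t=\frac12\log(T_1/T_2)$, direct integration gives

$$\begin{aligned}\|v_1-v_2\|^2&=(\sqrt{\rho_1}-\sqrt{\rho_2})^2+2\sqrt{\rho_1\rho_2}\,(1-1/\cosh t),\\ |\Theta v_1-\Theta v_2|^2&=(\sqrt{\rho_1}-\sqrt{\rho_2})^2+2\sqrt{\rho_1\rho_2}\,(1-\cos t).\end{aligned}$$

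The ratio $(1-\cos t)/(1-1/\cosh t)$ is bounded and tends to $1$ as $t\to0$. So $\Theta$ is Lipschitz, and its pointwise Lipschitz constant is $1$ everywhere, including the origin.

By Fubini's theorem, $u(0)+\int_0^\xi u'$ is a version of $u$ whose paths are almost surely absolutely continuous in $L^2(dx)$. These paths lie in $\mathcal C$ on $D$, and hence on all of $[0,1]$. Along each of them, $|(\Theta u)'|\le\|u'\|_{L^2(dx)}$ almost everywhere. Therefore

$$z(\xi)=\Theta u(\xi)/\sqrt{\rho(\xi)}$$

is an $H^1$ curve on the unit sphere of the real Hilbert space $L^2(\mathbf P;\mathbb C)$. Since $z'$ is orthogonal to $z$,

$$\frac{\rho'^2}{\rho}+4\rho\|z'\|^2=4\|(\Theta u)'\|^2\le4\|u'\|^2.\tag{4.3}$$

*II. The length of $z$.* Put $\theta=\log(T_{\rm R}/T_{\rm L})$ and $\lambda=\log(\rho_{\rm R}/\rho_{\rm L})$. Because $\rho$ and $q$ are affine, the quantity

$$w=\rho q'-\rho'q=\rho_{\rm L}\rho_{\rm R}(T_{\rm R}-T_{\rm L})$$

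is constant, and $(\log T)'=w/(\rho q)$. The definitions of $H_{\rm L}$ and $H_{\rm R}$ give

$$H_{\rm L}=\rho_{\rm R}\Big(\lambda-\theta+\frac{T_{\rm R}}{T_{\rm L}}-2\Big)+\rho_{\rm L},\qquad H_{\rm R}=\rho_{\rm L}\Big(\theta-\lambda+\frac{T_{\rm L}}{T_{\rm R}}-2\Big)+\rho_{\rm R}.$$

Multiply the inequalities (4.2) by $q(0)$ and $q(1)$ respectively, and add:

$$4\int_0^1q\|u'\|^2d\xi\le q(0)H_{\rm L}+q(1)H_{\rm R}=\rho'q'-w\lambda+w\theta .$$

On the other hand,

$$\int_0^1\frac{q\rho'^2}{\rho}\,d\xi=\int_0^1\rho'\Big(q'-\frac w\rho\Big)d\xi=\rho'q'-w\lambda .$$

Together with (4.3), these give

$$4\int_0^1\rho q\,\|z'\|^2d\xi\le w\theta .$$

If $T_{\rm L}=T_{\rm R}$, then $z$ is constant. Otherwise $\int_0^1(\rho q)^{-1}d\xi=\theta/w$, and the Cauchy–Schwarz inequality yields

$$\int_0^1\|z'\|\,d\xi\le\Big(\frac{w\theta}4\cdot\frac\theta w\Big)^{1/2}=\frac{|\theta|}2.\tag{4.4}$$

*III. Rigidity.* The endpoints of $z$ are the constants $\exp(\frac{\rm i}2\log T_{\rm L})$ and $\exp(\frac{\rm i}2\log T_{\rm R})$. Since $|\theta|/2<\pi$, their distance on the sphere is $|\theta|/2$, and they are joined by a unique shortest arc. This arc lies in the plane of constant random variables.

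By (4.4), $z$ traverses this arc monotonically. Equality holds in the Cauchy–Schwarz inequality, so $\|z'\|=|w|/(2\rho q)=\frac12|(\log T)'|$. Thus, in all cases,

$$z(\xi)=\exp\big(\tfrac{\rm i}2\log T(\xi)\big).$$

By continuity of the paths, this holds almost surely for all $\xi$ at once. Taking moduli gives $\hat\rho=\rho>0$. The path $u$ therefore avoids the origin, so $\log\hat T-\log T$ is continuous. This function takes values in $4\pi\mathbb Z$ and vanishes at $\xi=0$. Hence it vanishes identically. $\square$

### 4.3 Derivation of the macroscopic profiles

The profiles of the tracer and energy fluxes are given exactly by (3.2), for all parameters. For the remaining ones, put

$$s(\xi)=aT(\xi),\qquad\kappa(\xi)=2\rho(\xi)\sqrt{\pi/T(\xi)},\qquad E(\xi)=s(\xi)+\tfrac12\kappa(\xi)T(\xi).$$

For $a=1$ and $a=\frac12$, these are the formulas of [1]. They are the mean stored energy, tracer number and total energy under $\mu^{T(\xi),\rho(\xi)}$.

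**Theorem 4.4.** *Under the hypothesis of Theorem 4.3, the following hold.*

*(a) For $\xi\in(0,1)$ and $i=[N\xi]$,*

$$\lim_{\varepsilon\to0}\lim_{N\to\infty}\mathbb E\,\zeta_i([\varepsilon,\infty))=\kappa(\xi),\qquad\lim_{N\to\infty}\mathbb E\sum_{x\in\zeta_i}x=\tfrac12\kappa(\xi)T(\xi).$$

*(b) For every bounded, piecewise continuous $\phi$, in probability under $\mu_N$,*

$$\frac1N\sum_{i=1}^N\phi(\xi_i)\,y_i\to\int_0^1\phi\,s\,d\xi,\qquad\frac1N\sum_{i=1}^N\phi(\xi_i)\,E_i\to\int_0^1\phi\,E\,d\xi .$$

**Proof:** *I. Tracer means.* By (4.1) and Theorem 4.3, the $x$-marginal of $\Gamma_i$ converges weakly to $\gamma_{T(\xi),\rho(\xi)}dx$. Its first moment is bounded, by (3.5). Integrating $2x^{-1/2}1_{\{x\ge\varepsilon\}}$ and $2\sqrt x$ proves (a).

*II. Averages of tracer quantities.* Let $F$ be bounded and continuous on $\mathcal S$. Theorem 4.3 with $r=1,2$ and dominated convergence give

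$$\frac1N\sum_i\phi(\xi_i)F(\eta_i)\to\int_0^1\phi(\xi)\,\mu^{T(\xi),\rho(\xi)}(F)\,d\xi\quad\text{in }L^2.\tag{4.5}$$

By Lemma 3.4 and the bound on $\mathbb EQ_i$, both $J_i$ and $\sum_{x\in\zeta_i}x$ can be approximated in $L^1$ by such functions, uniformly in $i$ and $N$. So (4.5) holds in $L^1$ for these two observables.

It also holds for $\min(y_i,M)$. To prove (b), it remains to show that $N^{-1}\sum_i(y_i-M)_+\to0$ in probability as $N\to\infty$ and then $M\to\infty$.

*III. Hot tanks.* Let $r_i=\frac12\mathbb E[J_i\mid y_1,\dots,y_N]$. This is the density of the tank marginal of $\Gamma_i$ with respect to that of $\mu_N$. By (3.7), the variable

$$Z=N\sum_{i=1}^{N-1}(\sqrt{r_{i+1}}-\sqrt{r_i})^2$$

has bounded mean. Also $|\sqrt{r_i}-\sqrt{r_j}|^2\le Z|i-j|/N$.

Let $\rho_*=\min(\rho_{\rm L},\rho_{\rm R})$, and cut the chain into $b$ blocks of nearly equal length. By Step II and conditional Jensen, the average of $r_i$ over each block converges in $L^1$ to a number at least $\rho_*$. So, with probability tending to one, every block contains a site with $r_i\ge\rho_*/2$. If in addition $Z\le cb$, for a small constant $c$ depending only on $\rho_*$, then $\min_ir_i\ge\rho_*/4$. Since $b$ is arbitrary,

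$$\mu_N\big(\min_ir_i\ge\rho_*/4\big)\to1 .$$

On this event, $(y_i-M)_+\le4r_i(y_i-M)_+/\rho_*$ for every $i$. By (3.2),

$$\mathbb E[r_i(y_i-M)_+]=aq(\xi_i)-\int\min(y_i,M)\,d\Gamma_i .$$

This is bounded, and for $i=[N\xi]$ it converges to $\rho(\xi)\,\mu^{T(\xi),\rho(\xi)}((y-M)_+)$ by (4.1). Its average over $i$ therefore tends to zero as $N\to\infty$ and then $M\to\infty$. Markov's inequality completes the proof. $\square$

### 4.4 Interpretation and remaining questions

*1. The Fourier Law.* By (3.2), the mean energy current across each bond is $-q'/(N+1)$. If $\rho_{\rm L}=\rho_{\rm R}=\rho$, this equals $-\rho\,T'(\xi)/(N+1)$. Theorem 4.3 identifies $T(\xi)$ as the temperature of the local state. In its range, the Fourier Law therefore holds with conductivity $\rho$.

*2. The number $e^{2\pi}$.* The restriction on the temperatures enters only in Step III of the proof of Theorem 4.3. At this ratio the endpoints of $z$ become antipodal, and the shortest arc is no longer unique. We do not claim that local equilibrium fails for larger ratios. Propositions 3.1 and 4.1 still apply there, but we have not shown that $\hat T$ and $\hat\rho$ are deterministic.

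*3. Slow tracers and expectations.* In [1], the profiles $s$ and $\kappa$ are read off from the limiting law of a cell, which Theorem 4.3 determines. We have not proved that $\mathbb Ey_i$ and $\mathbb Ek_i$ converge to these values. Nor have we excluded additional tracers whose energies tend to zero with $N$. By Lemma 3.4, such tracers carry neither flux nor energy in the limit.

### 4.5 Related models and methods

The models, their equilibrium measures, the flux balance and the formulas for the profiles are due to Eckmann and Young [1]. Lin and Young [9] studied correlations in the random-halves chain. At fixed $N$, Li and Young [8] proved existence, uniqueness and convergence results for a related class of randomized mechanical chains. Li and Xu [7] examined numerically the polynomial relaxation caused by slow tracers.

The closest theorems on local equilibrium for tracers and tanks are those of Ravishankar and Young [12] and of Li, Nándori and Young [6]. Both use a duality descended from Kipnis, Marchioro and Presutti [4]. The results of [6] hold in every dimension and for all temperatures, but concern a fixed number of particles whose clocks ring at rate one.

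Deducing local mixtures of equilibria from small entropy production is a classical idea; see Eyink, Lebowitz and Spohn [2]. For gradient exclusion processes, one can identify the profile by showing that it attracts all solutions of the hydrodynamic equation [3]. We know of no such result for the two coupled equations that would arise here.

The closest work in method is that of Peng, Deng and Zou [11]. They prove local equilibrium and the Fourier Law for a nongradient energy exchange chain with square-root rates and one conserved quantity. Their proof uses entropy inequalities on subintervals, the clipping argument behind (3.3), and a weighting of the entropy flux by the temperature. Our weight $q$ is the analogue of that weighting. Their identification of the profile rests on a scalar monotonicity argument. In the present model the tracer flux is a second random field, and the new ingredients are the telescoping bound (3.6) and the argument on the sphere, which determines both fields together.
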